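# Bidirectional search on tries in optimal time and compact space

Claude

*Autonomous unpublished manuscript*

## Abstract

Inenaga represented the DAWG of an $n$-node trie over $\sigma$ letters in $O(n)$ words, with $O(\log\sigma)$ time per transition. This gives online bidirectional search for a length-$m$ pattern in $O(m\log\sigma)$ time. We make both bounds asymptotically optimal at once: $O(n\log\sigma)$ **bits** and $O(m)$ time, for every alphabet size, after $O(n)$ expected preprocessing. With $O(n)$ words, we support adding and deleting a letter at either end of the pattern in worst-case constant time. Finally, we show that on large alphabets no substring automaton with near-linearly many states and near-linear space has worst-case constant-time transitions.

## 1. The problem and the results

Let $T$ be a trie with $n\ge2$ nodes over $\Sigma=[\sigma]$, where $2\le\sigma=O(n)$. We use a word RAM with $\Theta(\log n)$-bit words. Logarithms are binary, and iterated logarithms in upper bounds are read as at least 1.

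For a string $P$, let $I(P)$ be the set of nodes at which a downward path spelling $P$ ends. We say that $P$ *occurs* if $I(P)\neq\emptyset$. The DAWG of $T$ has the nonempty sets $I(P)$ as states and the transitions $I(P)\xrightarrow{b}I(Pb)$. This agrees with the definition in [16], since two strings have the same left-maximal extension exactly when they have the same end nodes. The DAWG has $O(n)$ states but can have $\Theta(\sigma n)$ transitions [16].

In an **online bidirectional search**, $P$ starts empty and each step prepends or appends a letter. After each step, and before seeing the next, the index must say whether $P$ occurs. At the end it returns $I(P)$.

### Best previous bounds

- **Inenaga [16].** The DAWG can be stored in $O(n)$ words with $O(\log\sigma)$-time transitions and built in deterministic $O(n)$ time. A bidirectional search of $m$ steps takes $O(m\log\sigma)$ time, plus constant time per reported occurrence. Inenaga asks whether a BWT for tries can support bidirectional search in succinct or compressed space.

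- **The XBWT [10].** One XBWT search step is exactly a DAWG transition. With the rank and predecessor structures of Belazzougui and Navarro [7], it uses $O(n\log\sigma)$ bits and $O(\tau)$ time, where
$$\tau=\max\Bigl\{1,\ \log\frac{\log\sigma}{\log\log n}\Bigr\}.$$
This search only appends letters. Adding an uncompressed, hashed suffix tree gives $O(\tau)$ time per bidirectional step in $\Theta(n)$ words. I regard both combinations as known. The recent entropy-bounded index of Carfagna and Tosoni [8] is also one-directional, and achieves $O(m)$ time for polylogarithmic $\sigma$.

- **Single strings.** Here constant-time bidirectional steps in $O(n\log\sigma)$ bits are known [4, 5]. These indexes rely on the suffix trees of the text and of its reverse, and their Weiner links, having linear size. For a trie, one tree can have $\Theta(n^2)$ nodes and the other $\Theta(\sigma n)$ Weiner links [16].

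### New results

As in the XBWT, nodes are named by their colexicographic ranks, so $I(P)$ is an interval. Returning its endpoints counts the occurrences and lists them in constant time each.

**Theorem 1.** In $O(n)$ expected time one can build an index of $O(n\log\sigma)$ bits with the following deterministic query bounds.

- **(a)** Any DAWG transition takes $O(\log\log\sigma)$ time. Any walk of $m$ transitions from the initial state is followed online in $O(m)$ total time.
- **(b)** Any online bidirectional search of $m$ steps takes $O(m)$ total time.

The index can instead be built in deterministic $O(n)$ time, in which case $O(m)$ becomes $O(m\log\log\sigma)$.

The space is optimal up to a constant factor, since the labels of a path already need $(n-1)\log\sigma$ bits. The single-transition bound in (a) is the known XBWT bound. The $O(m)$ bounds for all alphabets, and bidirectional search in this space, are new to my knowledge.

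**Theorem 2.** There is an $O(n)$-word index that gives every occurring string $P$ a unique two-word *cursor*. From the cursor of $P$, one can prepend a letter, append a letter, delete the first letter, or delete the last letter in worst-case $O(1)$ time. The result is the new cursor, or a report that the new string does not occur. Occurrences are listed in $O(1)$ time each.

**Theorem 3.** Fix a constant $c$ and let $5\le\sigma\le n$. Suppose every $n$-node trie is assigned a DFA that accepts exactly its occurring strings. Suppose the DFA has at most $n\log^c n$ states, each with one $O(\log n)$-bit name, and is stored in $n\log^c n$ bits. If its transitions are evaluated with $t$ cell probes in the worst case, then $t+1=\Omega(\tau)$.

Thus, when $\tau$ is unbounded, the amortization in Theorem 1(a) is necessary. Theorem 2 avoids the lower bound by implicitly representing a larger automaton, with up to $\Theta(n^2)$ states.

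| Index | Bits | $m$ appends | $m$ bidirectional steps |
|---|---|---|---|
| Inenaga [16] | $O(n\log n)$ | $O(m\log\sigma)$ | $O(m\log\sigma)$ |
| XBWT [7, 10] | $O(n\log\sigma)$ | $O(m\tau)$ | not supported |
| XBWT and suffix tree | $O(n\log n)$ | $O(m\tau)$ | $O(m\tau)$ |
| **Theorem 1** | $O(n\log\sigma)$ | $O(m)$ | $O(m)$ |
| **Theorem 2** | $O(n\log n)$ | $O(1)$ each | $O(1)$ each, with deletions |

## 2. Preliminaries

### Notation

Let $\#$ be a symbol smaller than all letters. For a node $x$, let $s(x)$ be $\#$ followed by the labels on the path from the root to $x$. Number the nodes $1,\dots,n$ in colexicographic (right-to-left) order of $s(x)$, so the root is $1$.

Write $p(x)$ for the parent of $x$ and $\lambda(x)$ for the last symbol of $s(x)$. Let $\operatorname{lcs}(x,y)$ be the length of the longest common suffix of $s(x)$ and $s(y)$. The set
$$I(P)=\{x: P\text{ is a suffix of }s(x)\}$$
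is an interval. We use this definition also when $P$ begins with $\#$.

Let $\delta_b(J)$ be the set of $b$-children of the nodes in $J$. For a string $R$, let $\delta_R$ apply these maps letter by letter. We use three elementary facts.

- $I(cP)\subseteq I(P)$ and $I(Pb)=\delta_b(I(P))$.
- The map $x\mapsto(\lambda(x),p(x))$ is strictly increasing on $[2,n]$. Hence $\delta_b$ maps intervals to intervals.
- The $b$-child map is a partial injection. Hence $|\delta_b(J)|\le|J|$ and $\delta_b(J\setminus J')=\delta_b(J)\setminus\delta_b(J')$.

For $X\subseteq[n]$ with $1\in X$ and $|X|\ge2$, let $S_X$ be the compacted trie of the reversed strings $s(x)$, $x\in X$. Its leaves are the elements of $X$ in order. All its internal nodes branch, so distinct nodes have distinct leaf sets. Write $d(v)$ for string depth. Every node counts as its own ancestor.

If $I(P)\cap X\ne\emptyset$, the *locus* $\operatorname{loc}(P)$ is the highest node whose string begins with the reverse of $P$. Its leaf set is $I(P)\cap X$. If $Q$ is a suffix of $P$, then $\operatorname{loc}(Q)$ is an ancestor of $\operatorname{loc}(P)$.

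Let $W(v)$ be the shortest string with locus $v$. It is empty for the root and has length $d(\operatorname{parent}(v))+1$ otherwise. In particular, $|W|$ drops by at least one on moving to a parent.

### Cited tools

- **(T1)** A length-$N$ bitvector supports rank and select in $O(1)$ time and $O(N)$ bits [18]. An $N$-node ordered tree supports parent, level ancestor, lowest common ancestor (LCA), preorder rank and select, and leaf intervals in $O(1)$ time and $O(N)$ bits [19]. Both are built in linear time.
- **(T2)** A static dictionary on $N$ keys has $O(1)$ worst-case lookup in $O(N)$ words. It is built in expected $O(N)$ time [12].
- **(T3)** A set of $N$ sorted keys from $[g]$ supports predecessor search in $O(\log\log g)$ time and $O(N)$ words. It is built in deterministic $O(N)$ time [11].
- **(T4)** The tree $S_{[n]}$, and hence any $S_X$, can be built in deterministic $O(n)$ time [21].
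- **(T5)** On such a tree, a batch of $O(n)$ queries of the form "find the highest ancestor of $v$ with string depth at least $j$" can be answered offline in $O(n)$ time [17].
- **(T6)** A set of $O(\log n)$ words supports rank queries in $O(1)$ time and linear space, using a fusion tree [13].
- **(T7)** A set of $N$ words can be stored in $O(N)$ words so that, given an interval, some member in it is found, or emptiness is reported, in $O(1)$ time [2].

The next lemma is the standard Elias–Fano bucketing.

**Lemma 1.** Let $A\subseteq[U]$ be given in sorted order, with $|A|\le M$ and $U=n^{O(1)}$. Put $g=\lceil U/M\rceil+1$. Then $A$ can be stored in $O(M\log g)$ bits plus $O(1)$ words, supporting:

- $\mathrm{select}(j)$, the $j$th smallest key, in $O(1)$ time;
- $\mathrm{rank}(z)$, the number of keys at most $z$, in $O(\log\log g)$ time;
- $\mathrm{find}(z)$, which tests whether $z\in A$ and if so returns its rank, in $O(1)$ time.

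Construction takes expected $O(M)$ time. It is deterministic if find may take $O(\log\log g)$ time.

*Proof.* Cut the universe into at most $M$ buckets of width $g$. Store the bucket sizes in unary with (T1), and store each key's offset within its bucket in an array. This supports select and counts the keys before any bucket.

Build (T2) and (T3) on the offsets of each bucket, with their local ranks attached, using simulated words of $\Theta(\log g)$ bits. Pad the structures of a bucket with $t$ keys to exactly $c_0t$ such words, for a constant $c_0$. Their address then follows from the number of preceding keys. For the deterministic version, omit (T2). ∎

Following [3, 10], store
$$E=\{(\lambda(x),p(x)):2\le x\le n\}\subseteq[\sigma]\times[n]$$
by Lemma 1, in $O(n\log\sigma)$ bits. Select gives $\lambda(x)$ and $p(x)$, and find gives the $b$-child of a node, each in $O(1)$ time. Moreover,
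$$\delta_b([l,r])=[\,\mathrm{rank}_E(b,l-1)+2,\ \mathrm{rank}_E(b,r)+1\,].\tag{1}$$
This gives any single DAWG transition in $O(\log\log\sigma)$ time.

## 3. Forward search in linear time

We store only one incoming transition per state and recover the others by climbing. The amortization is that of failure links [1]. Encoding links by their ranks is an idea from [6].

**Lemma 2.** With $O(n\log\sigma)$ bits, the intervals of all prefixes of a length-$m$ pattern can be computed online in $O(m)$ time.

*Proof.* Take loci in $S_{[n]}$, and store its shape by (T1). The first two nodes in preorder are the root and the leaf $1$. For every other node $u$, write $W(u)=Q_ub_u$ with $b_u\in\Sigma$, and define
$$\operatorname{key}(u)=\bigl(b_u,\ \text{preorder number of }\operatorname{loc}(Q_u)\bigr).$$

We have $Q_u=W(\operatorname{loc}(Q_u))$. Otherwise a shorter string $Q$ would satisfy $I(Q)=I(Q_u)$, hence $I(Qb_u)=I(W(u))$, contradicting the minimality of $W(u)$.

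Preorder is the colexicographic order of the strings $W(\cdot)$. So $\operatorname{key}(u)$ is strictly increasing in the preorder number of $u$. Store the keys by Lemma 1 with $M=2n$. Then find recovers $u$ from its key in $O(1)$ time. The keys are computed in $O(n)$ time by (T5), because $\operatorname{loc}(Q_u)$ is an ancestor of the leaf $p(x)$ for any leaf $x$ below $u$.

*Algorithm.* Given $v=\operatorname{loc}(P)$ and a letter $b$, climb from $v$ to the first node $v'$ for which $(b,v')$ is a key, say the key of $u$. Let $x$ be the first leaf below $u$. If there is no such $v'$, or if $p(x)\notin I(P)$, report that $Pb$ does not occur and stop. Otherwise move to $u$.

*Correctness.* If the algorithm moves to $u$, then $\lambda(x)=b$ and $p(x)\in I(P)$, so $Pb$ occurs.

Conversely, suppose $Pb$ occurs, and write $W(\operatorname{loc}(Pb))=Qb$. Then $Q$ is a suffix of $P$ and $(b,\operatorname{loc}(Q))$ is a key. The climb therefore stops at some $v'$ between $v$ and $\operatorname{loc}(Q)$, so $I(P)\subseteq I(W(v'))\subseteq I(Q)$. Applying $\delta_b$ gives
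$$I(Pb)\subseteq I(W(u))\subseteq I(Qb)=I(Pb).$$
Thus $u=\operatorname{loc}(Pb)$ and the test on $p(x)$ succeeds.

*Time.* If a successful step climbs $h$ edges, then
$$|W(u)|=|W(v')|+1\le|W(v)|-h+1.$$
Successful steps therefore climb at most $m$ edges in total. The one unsuccessful step, if any, climbs at most $m$ more. ∎

This proves Theorem 1(a).

## 4. Bidirectional search: frequent patterns

Put $K=\max\{1,\lfloor\log_\sigma n\rfloor\}$. Call the nodes $1,1+K,1+2K,\dots$ *samples*, and let $X$ be their set. We can afford $O(1)$ words per sample, since $(n/K)\log n=O(n\log\sigma)$.

The search has two phases, a division reminiscent of suffix trays [9]. Phase 1 lasts while $I(P)$ contains a sample. **In this section all loci are in $S_X$.** We will use the following observation.

> **(★)** If $Q$ is a suffix of $Q'$ and they have the same locus, then $I(Q)\setminus I(Q')$ is a union of two intervals, each with fewer than $K$ elements.

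This holds because neither interval contains a sample.

### Stored data

1. The tree $S_X$ with string depths. Each node $v$ stores a leaf $x_v$ below it and a dictionary of its children by first symbol.
2. The shape of $T$ by (T1), its labels in preorder, and the preorder number of each sample. A level ancestor query then gives any symbol of $s(x)$, for a sample $x$, in $O(1)$ time.
3. The tree $S_{X'}$ with string depths and LCA, where $X'$ consists of the samples and their parents in $T$. Each sample points to its own leaf and to its parent's leaf. This gives $\operatorname{lcs}$ between such nodes in $O(1)$ time.
4. At each node $v$ of $S_X$, a dictionary keyed by $b\in\Sigma$ that holds the nonempty lists
$$D(v,b)=\{u:\ W(u)=Qb,\ I(Q)\cap X\neq\emptyset,\ \operatorname{loc}(Q)=v\}.$$

Each node lies in at most one list, so the total space is $O(n\log\sigma)$ bits.

To build the lists, consider $u$ with $W(u)=Qb$. The interval $I(Q)$ contains $p(x_u)$. It therefore contains a sample exactly when it contains the nearest sample on one side of $p(x_u)$, allowing equality. Test these two samples using LCA in $S_{[n]}$, and then find $\operatorname{loc}(Q)$ by (T5). This takes $O(n)$ time in total.

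**Lemma 3.** Every list $D(v,b)$ has at most three members.

*Proof.* The strings $Q$ belonging to the members have the same locus, so they form a chain under the suffix relation. Let $Q$ be the shortest and $Q'$ the longest. By (★), the set
$$I(Qb)\setminus I(Q'b)=\delta_b\bigl(I(Q)\setminus I(Q')\bigr)$$
is a union of two intervals, each with fewer than $K$ elements. It thus contains at most two samples. The leaf sets of the members are distinct and nested, and lie between $I(Q'b)\cap X$ and $I(Qb)\cap X$. So there are at most three. ∎

### The steps

We maintain $\ell=|P|$ and $v=\operatorname{loc}(P)$.

**Prepend $c$.** If $\ell<d(v)$, compare $c$ with the $(\ell+1)$st symbol from the right of $s(x_v)$. If they agree, the locus remains $v$. If $\ell=d(v)$, look up the $c$-child of $v$. A failure in either case means that $I(cP)$ has no sample. The step takes $O(1)$ time.

**Append $b$.** Climb from $v$ towards the root. At each node $v'$, test each $u\in D(v',b)$ for
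$$|W(u)|\le\ell+1\le d(u)\qquad\text{and}\qquad\operatorname{lcs}(p(x_u),x_v)\ge\ell.$$
Stop at the first success.

Since $\lambda(x_u)=b$, the second condition says that $x_u\in I(Pb)$. Both conditions together hold exactly when $u=\operatorname{loc}(Pb)$.

If $I(Pb)$ has a sample, write $W(\operatorname{loc}(Pb))=Qb$. Then $Q$ is a suffix of $P$, so $I(Q)$ has a sample and the climb succeeds at $\operatorname{loc}(Q)$. Otherwise the climb fails after at most $\ell$ edges, and Phase 1 ends.

The potential $|W(v)|$ of Lemma 2 does not work here, because the parent of a sample need not be a sample. We use a different potential.

**Lemma 4.** Phase 1 of an $m$-step search takes $O(m)$ time.

*Proof.* Let $P_j$ be the suffix of $P$ of length $j$. Define
$$\Delta_j(P)=I(P_{j-1})\setminus I(P_j),\qquad \Phi(P)=\sum_{j=1}^{|P|}\min\Bigl\{1,\frac{|\Delta_j(P)|}{K}\Bigr\}.$$
The potential $\Phi$ is nonnegative and starts at zero. Prepending adds one term and leaves the others unchanged, so it raises $\Phi$ by at most 1.

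Consider a successful append that climbs $h$ edges, and write $W(\operatorname{loc}(Pb))=P_ib$. We claim that
$$\Phi(Pb)\le\Phi(P)+3-\lfloor h/3\rfloor.\tag{2}$$

The first term of $\Phi(Pb)$ is at most 1. For the others, $\Delta_{j+1}(Pb)=\delta_b(\Delta_j(P))$. So the terms with $j\le i$ do not increase. The sets $\Delta_{j+1}(Pb)$ with $j>i$ partition $I(P_ib)\setminus I(Pb)$. By (★), they contribute at most 2 to $\Phi(Pb)$.

It remains to show that the terms with $j>i$ contribute at least $\lfloor h/3\rfloor$ to $\Phi(P)$. There are $h$ indices $j>i$ with $\operatorname{loc}(P_j)\ne\operatorname{loc}(P_{j-1})$, and for each of them $\Delta_j(P)$ contains a sample. Group these indices into $\lfloor h/3\rfloor$ disjoint consecutive triples.

For a triple $j_1<j_2<j_3$, the sets $\Delta_j(P)$ with $j_1\le j\le j_3$ partition $I(P_{j_1-1})\setminus I(P_{j_3})$. This set is a union of two intervals and contains at least three samples. One of the intervals contains two samples, so it has more than $K$ elements. Hence the terms from $j_1$ to $j_3$ sum to at least 1. This proves (2).

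Summing over the steps shows that successful appends climb $O(m)$ edges in total. There is at most one unsuccessful climb, of at most $m$ edges. By Lemma 3, each visited node costs $O(1)$ time. ∎

## 5. Bidirectional search: rare patterns

Throughout the search we keep $P$ in a packed double-ended array. This costs amortized $O(1)$ time per step and lets us read any $K$ consecutive letters in $O(1)$ time.

When Phase 1 ends, $I(P)$ has no sample, so $|I(P)|<K$. We compute $I(P)$ from scratch by Lemma 2, at a one-time cost of $O(m)$. If the interval is empty, now or later, every subsequent answer is "no". We may therefore assume $K\ge2$.

Phase 2 recomputes the exact interval only $O(\log K)$ times. In between, it maintains a cheap certificate that $P$ occurs. We need two tools. The first uses the multi-step jumps of compressed suffix arrays [15].

**Lemma 5.** Let $k=\lceil\sqrt K\rceil$. With $O(n\log\sigma)$ bits, a packed string $P\in\Sigma^*$ can be compared from right to left with any $s(x)$ in $O(k+|P|/k)$ time. The result is either the order at the first mismatch or, if $x\in I(P)$, the ancestor $p^{|P|}(x)$.

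*Proof.* Choose a residue $\rho$ such that at most $n/k$ nodes of $T$ have depth congruent to $\rho$ modulo $k$. Let $Z$ consist of those among them with depth at least $k$, and mark $Z$ in a bitvector. The map
$$z\mapsto\bigl(\lambda(z),\lambda(p(z)),\dots,\lambda(p^{k-1}(z)),\ p^k(z)\bigr)$$
is strictly increasing on $Z$. Its values can be computed in one traversal of $T$.

Store them by the deterministic version of Lemma 1, with $M=\lceil n/k\rceil$ and $U=2^{k\lceil\log\sigma\rceil}n$. Then $\log g=O(k\log\sigma)$, so the space is $O(n\log\sigma)$ bits. For $z\in Z$, a bitvector rank and a select return the $k$ letters above $z$ and the node $p^k(z)$ in $O(1)$ time.

To compare, walk upward from $x$. At a node of $Z$, if at least $k$ letters of $P$ remain, compare $k$ letters at once and jump. Otherwise compare one letter and move to the parent. A mismatching block is examined letter by letter, which happens at most once.

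Fewer than $k$ single steps are needed to reach a depth congruent to $\rho$. Jumps then continue until the depth or the remaining length is below $k$. At most $k$ single steps follow. ∎

**Lemma 6.** With $O(n\log\sigma)$ bits, there is an $O(1)$-time procedure that, given a nonempty interval $J$ and a letter $b$, either returns $\delta_b(J)$ or gives up. It never gives up if $|\delta_b(J)|\ge|J|/2$.

*Proof.* Let $A_b$ be the set of nodes with a $b$-child. Scan $1,\dots,n$ with a counter that starts at zero. At a member of $A_b$, increment the counter. At a nonmember, if the counter is positive, decrement it and mark the position. Do the same from right to left.

Let $U_b$ consist of $A_b$ and the marked positions. Then $|U_b|\le3|A_b|$. The scans take $O(|A_b|)$ time if we skip to the next member whenever the counter is zero.

Suppose at least half of $J=[l,r]$ lies in $A_b$. If $r\notin A_b$, then $[l,r-1]$ has more members than nonmembers. The counter is therefore positive on reaching $r$, and $r$ is marked. So $r\in U_b$ in either case. Symmetrically, $l\in U_b$.

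Store $\{(b,x):x\in U_b\}$ by Lemma 1 with $M=3n$, together with a bitvector flagging the keys that belong to $E$. Give up unless both $(b,l)$ and $(b,r)$ are found. If both are found, ranks in the bitvector give the two ranks in (1). ∎

### Epochs

Phase 2 consists of epochs. An epoch begins with a pattern $V$ and its exact interval $I(V)=[l,r]$, of size $t$ with $1\le t<K$. Put
$$q=\lfloor t/3\rfloor,\qquad C_0=[l+q,\ r-q].$$
Then $|C_0|\ge t/3$. During the epoch the pattern has the form $P=LVR$, and we maintain two invariants.

1. Both endpoints of $C_0$ lie in $I(LV)$. We know their $|LV|$th ancestors in $T$, called the *guards*.
2. We know the interval $C=\delta_R(C_0)$, and $|C|\ge|C_0|/2$.

Lemma 5 initializes the guards. Because $I(LV)$ is an interval, the first invariant gives $C_0\subseteq I(LV)$. Hence
$$\emptyset\ne C\subseteq\delta_R(I(LV))=I(P),$$
so $P$ occurs. The endpoints of $C_0$ need not themselves be extendible by $R$.

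Each step is first attempted in $O(1)$ time.

- **Prepend $c$.** If both guards have $\lambda$-value $c$, replace them by their parents.
- **Append $b$.** Apply Lemma 6 to $C$. If it returns an interval of size at least $|C_0|/2$, make that interval the new $C$.

A successful attempt preserves the invariants, and we answer "yes". Otherwise the epoch ends.

**Lemma 7.** Suppose the step from $P$ to $P'$ ends the epoch. Then $|I(P')|\le5t/6$, and $I(P')$ can be computed in $O\bigl(t+(k+m/k)\log K\bigr)$ time.

*Proof.* Suppose $P'=cP$. Then $I(cLV)$ is a subinterval of $[l,r]$ that omits $l+q$ or $r-q$. It lies on one side of the omitted point, so it has at most $t-q-1<2t/3$ elements. The same bound holds for $I(P')=\delta_R(I(cLV))$.

Suppose $P'=Pb$. Since $|C|\le|C_0|$, we have $|\delta_{Rb}(C_0)|<|C_0|/2$ whether or not Lemma 6 gave up. As $I(P')\subseteq\delta_{Rb}([l,r])$,
$$|I(P')|<(t-|C_0|)+|C_0|/2\le5t/6.$$

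To compute $I(P')$, take any $x\in C$. The interval $I(P)$ contains $x$ and has at most $t$ elements, so both $I(P)$ and $I(cP)$ lie in $[x-t,x+t]$. Binary search with Lemma 5 finds either interval using $O(\log K)$ comparisons. For a prepend, find $I(cP)$ directly. For an append, find $I(P)$ and look up the $b$-child of each of its at most $t$ elements. ∎

Knowing $I(P')$, we answer the step and, if $I(P')$ is nonempty, begin a new epoch.

The sizes $t$ decrease geometrically from below $K$. So there are $O(\log K)$ epochs, and their sizes sum to $O(K)$. Phase 2 therefore takes
$$O\bigl(m+K+(k+m/k)\log^2K\bigr)=O(m+K)$$
time, since $k=\lceil\sqrt K\rceil$ and $\log^2K=O(\sqrt K)$.

### Proof of Theorem 1(b)

It remains to remove the additive $K$. Store one bit for each string of length at most $K$, indicating whether it occurs. This takes $O(\sigma^K)=O(n)$ bits.

To fill the table, first mark for each node the last $\min\{K,\text{depth}\}$ letters of its root path. Their base-$\sigma$ code follows from the parent's code in $O(1)$ time. Then, in order of decreasing length, propagate each mark to the string obtained by deleting the first letter. This takes $O(n)$ time.

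Answer the first $K$ steps of a search from the table, updating the code of $P$ in $O(1)$ time per step. If there is a $(K+1)$st step, start the two-phase algorithm by feeding it the current pattern from left to right. In that case $m>K$, so its $O(m+K)$ time is $O(m)$. At the end, compute $I(P)$ by Lemma 2.

Every component uses $O(n\log\sigma)$ bits and is built in $O(n)$ expected time. Randomness enters only through (T2), always on keys from a universe of size $O(\sigma)$. Radix-sorting these keys and using (T3) instead gives the deterministic variant. ∎

*Remark.* Taking $K=1$ makes every node a sample. Phase 1 alone then uses $O(n)$ words and yields the exact interval after every step, in $O(m)$ total time.

## 6. Worst-case constant time: proof of Theorem 2

The next lemma uses standard weighted-ancestor techniques; see, for example, [14].

**Lemma 8.** Consider a forest with $O(n)$ nodes and height $O(\log n)$, whose word-sized integer weights strictly increase from parent to child. With $O(n)$ words, the lowest ancestor of a given node with weight below a given threshold can be found, or reported absent, in $O(1)$ time.

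*Proof.* Call a node *big* if its subtree has more than $\log n$ nodes. There are $O(n/\log n)$ big nodes without big children, because their subtrees are disjoint. For each of them, store the array of its ancestors and a fusion tree (T6) on their weights. Every big node stores its depth and a pointer to one such descendant. This answers queries at big nodes.

The other nodes form maximal subtrees of at most $\log n$ nodes. For each, list its nodes by weight and build a fusion tree on the list. Each node stores a bit mask of its ancestors in the list. A rank query and a most-significant-bit operation find the answer if it lies in the subtree. Otherwise query the big parent of the subtree's root, if there is one. ∎

### Cursors

Take loci in $S_{[n]}$. We store LCA data for this tree and level ancestor data for $T$, so $\operatorname{lcs}$ values and symbols of $s(x)$ are available in $O(1)$ time.

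For each internal node, call one child with the most leaves *heavy* and the others *light*. This partitions the tree into heavy paths, each ending at a leaf. Every root-to-leaf path has at most $\log n$ light edges.

The **cursor** of an occurring string $P$ is $(x,|P|)$, where $x$ is the leaf ending the heavy path through $\operatorname{loc}(P)$. It determines $P$, since $x\in I(P)$. We never compute where the locus lies on that path.

Give each heavy path a weight: the string depth of the parent of its top node, or $-1$ for the root's path. The heavy paths form a tree to which Lemma 8 applies. If $y\in I(P)$, then $\operatorname{loc}(P)$ lies on the lowest heavy path above $y$ with weight below $|P|$. Indeed, that path is entered at a string depth below $|P|$, and all lower paths are entered at depth at least $|P|$.

So any $y\in I(P)$ yields the cursor of $P$ in $O(1)$ time. Call this operation $\operatorname{canon}(y,|P|)$.

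Order the leaves by a depth-first traversal that visits heavy children first, and call this order $\pi$. The leaves below any node form a $\pi$-interval that begins at the leaf of its heavy path. As before, $A_b$ is the set of trie nodes with a $b$-child.

**Lemma 9.** With $O(n)$ words, given a letter $b$ and the top node $z$ of a heavy path, the $\pi$-first member of $A_b$ below $z$ can be found, or reported absent, in $O(1)$ time.

*Proof.* List $A_b$ in $\pi$-order as $y_1,y_2,\dots$. Put $\omega_1=-1$. For $i>1$, let $\omega_i$ be the number of light edges above the LCA of $y_{i-1}$ and $y_i$.

Define the parent of $i$ to be the largest $j<i$ with $\omega_j<\omega_i$. Over all letters, this gives a forest with $n-1$ nodes and height $O(\log n)$. Preprocess it by Lemma 8. The lowest ancestor of $i$ with weight below $\theta$ is the largest $j\le i$ with $\omega_j<\theta$, because no parent pointer from $(j,i]$ can skip that $j$.

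Store the $n-1$ keys $(b,\pi(y))$, $y\in A_b$, by (T7), with a dictionary from keys to forest nodes. One query finds some $y_i$ below $z$ or shows that none exists.

Let $\theta$ be the number of light edges above $z$, and let $y_j$ be the first member of $A_b$ below $z$. For $j<i'\le i$, the LCA of $y_{i'-1}$ and $y_{i'}$ is in the subtree of $z$, so $\omega_{i'}\ge\theta$.

On the other hand, $\omega_j<\theta$. Either $j=1$, or the LCA of $y_{j-1}$ and $y_j$ lies above the light edge entering $z$. Hence one query at $i$ with threshold $\theta$ returns $j$. ∎

### Operations

Let $(x,\ell)$ be the cursor of $P$, and let $z$ be the top of the heavy path ending at $x$. Then **$I(P)$ is an initial segment, in $\pi$-order, of the leaves below $z$.**

- **Append $b$.** Find the first member $y$ of $A_b$ below $z$ by Lemma 9. By the initial-segment property, $Pb$ occurs exactly when $y$ exists and $\operatorname{lcs}(x,y)\ge\ell$. In that case return $\operatorname{canon}(y',\ell+1)$, where $y'$ is the $b$-child of $y$.
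- **Prepend $c$.** If the $(\ell+1)$st symbol from the right of $s(x)$ is $c$, return $(x,\ell+1)$. Otherwise $cP$ occurs exactly when the heavy path has a node of string depth $\ell$ with a light edge beginning with $c$. Keep the $O(n)$ light edges in a dictionary keyed by $(x,\ell,c)$. If the edge exists, return $(y,\ell+1)$, where $y$ ends the heavy path that the edge enters.
- **Delete the first letter.** Return $\operatorname{canon}(x,\ell-1)$.
- **Delete the last letter.** Return $\operatorname{canon}(p(x),\ell-1)$.
- **List occurrences.** Scan the leaves $y$ in $\pi$-order from $x$ while $\operatorname{lcs}(x,y)\ge\ell$.

Each update and each listed occurrence takes $O(1)$ worst-case time. The space is $O(n)$ words. ∎

## 7. The lower bound: proof of Theorem 3

We use the following result of Belazzougui and Navarro [7, Theorem 2], which rests on [20]. In the cell-probe model with $w$-bit cells, any structure of $Nw^{O(1)}$ bits for a length-$N$ sequence over $\sigma'\le N$ letters needs $\Omega(\log(\log\sigma'/\log w))$ probes for rank queries. A rank query counts the occurrences of a given letter in a given prefix.

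Choose the largest $N$ with $1+N(\lceil\log N\rceil+2)\le n$, so $N=\Theta(n/\log n)$. Put $e=\lceil\log N\rceil$ and $\sigma'=\min\{\sigma-3,N\}$. Reserve three letters $\mathtt a,\mathtt0,\mathtt1$, and let $B[1..N]$ be a sequence over $\sigma'$ other letters.

Build a trie from the path $\mathtt a^N$. At its node of depth $j$, for $1\le j\le N$, attach a path spelling $B[j]\operatorname{code}(j)$, where $\operatorname{code}(j)$ is the $e$-bit representation of $j-1$. Pad to $n$ nodes with a path of $\mathtt0$s from the root.

Let $1\le i\le N$, let $b$ be a non-reserved letter, and let $Y\in\{\mathtt0,\mathtt1\}^e$. Then $\mathtt a^ibY$ occurs exactly when $Y=\operatorname{code}(j)$ for some $j\ge i$ with $B[j]=b$.

Take the DFA assigned to this trie. For each state $q$, let $f(q)$ be the number of strings in $\{\mathtt0,\mathtt1\}^e$ accepted from $q$. Store the DFA, a dictionary (T2) from state names to their $f$-values, and the name of the state $q_i$ reached by $\mathtt a^i$ for every $i$. This uses $N\log^{O(1)}N$ bits.

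The $f$-value of the $b$-successor of $q_i$ equals $|\{j\ge i:B[j]=b\}|$, where an undefined successor has value 0. A rank query is a difference of two such values, so it takes $2t+O(1)$ probes. Since $\log\sigma'=\Theta(\log\sigma)$ and $w=\Theta(\log n)$, we obtain $t+1=\Omega(\tau)$. ∎

## 8. What remains open

Theorem 1 answers Inenaga's question with space within a constant factor of the minimum. It does not achieve $(1+o(1))n\log\sigma$ bits or an entropy bound, and its constant time per step is amortized over one search. Theorem 2 is worst-case but uses $O(n)$ words, and no linear construction time is claimed for it. Whether worst-case constant-time bidirectional steps on tries are possible in $O(n\log\sigma)$ bits for all $\sigma$ remains open.
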